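\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\G}{\ensuremath{\mathrm{G}_2}}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\Ch}{C^{1,1/2}}
\numberwithin{equation}{section}

\begin{document}

\title{Desingularization of conically singular $\G$~manifolds\\ by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Karigiannis's theorem that a compact $\G$~manifold with isolated conical singularities can be desingularized by glueing in asymptotically conical $\G$~manifolds of rate at most $-3$, provided two cohomological conditions hold. The torsion-free structure is the fixed point of a contraction built from one $L^2$-orthogonal projection onto a space of closed $3$-forms. We bound this projection, uniformly in the glueing parameter, by comparison with one explicit form on the neck. The proof needs no gauge fixing, no asymptotic expansion and no Lockhart--McOwen theory, and it does not invoke Joyce's existence theorem.
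\end{abstract}

\section{Introduction} \label{introsec}

The purpose of this paper is to give a simpler proof of the following result, which is the Main Theorem of Karigiannis~\cite{K}. Its terms are explained in Sections~\ref{conessec} and~\ref{desingsec}.

\medskip
\noindent {\bf Main Theorem.} (Theorem~\ref{mainthm})
\emph{Let $M$ be a compact $\G$~manifold with isolated conical singularities $x_1, \ldots, x_n$, with any positive rates. For each $i$ let $N_i$ be an asymptotically conical $\G$~manifold of rate $\nu_i \leq -3$ whose cone is the cone at $x_i$. Assume the topological conditions~\eqref{topeq}. Then $M$ is desingularized by a family of smooth compact $\G$~manifolds $(\tilde M_s, \tilde \ph_s)$, $0 < s < \kappa$, with holonomy exactly $\G$.}
\medskip

The proof in~\cite{K}, which builds on Chan's work on Calabi--Yau $3$-folds~\cite{Ch}, ends with an application of Joyce's existence theorem~\cite[Theorem 11.6.1]{J}. That theorem requires an error of size $s^{7/2 + \kappa}$ in $L^2$, whereas a piece of rate $-3$ creates an error of size $s^3$. To close this gap, one puts each $N_i$ in a special gauge, expands its $\G$~structure at infinity, and extends the leading term to a closed and coclosed $3$-form of type $27$ on $M$. These steps use the Lockhart--McOwen theory~\cite{LM} on both $M$ and $N_i$, together with a study of homogeneous harmonic forms on the cones. The existence of the gauge is assumed in~\cite{K} and was proved by Karigiannis--Lotay~\cite{KL}. Recently Foscolo--Haskins--Nordstr\"om~\cite{FHN} gave a cleaner method of gauge fixing on an end. They also proved a desingularization theorem for ALC spaces, partly modelled on~\cite{K}, by extending Joyce's theorem to that setting.

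Here we leave the error of size $s^3$ uncorrected and solve the nonlinear equation directly. We write the equation as
\[
A = P(\chi + q(A)),
\]
where $\chi$ is the error, $q$ vanishes to second order, and $P$ is an orthogonal projection. The contraction principle applies once $P$ is known to be uniformly bounded on $3$-forms of growth $r^{\delta - 3}$, for some $\delta > 0$. Since $PF$ minimizes the distance to $F$, this bound can be proved by writing down a competitor. All that it uses about the links is that an exact form on a compact manifold has a primitive of controlled $L^2$ norm. Apart from Hodge theory on compact manifolds and Schauder theory, we quote only the basic facts (a)--(d) of Section~\ref{reviewsec}.

Several ideas come from earlier work. The topological conditions, and the use of a pair of closed forms to measure the error, are as in~\cite{K, J}. Altering the equation by terms of type $1$ and $7$, which are afterwards shown to be harmless, is Joyce's device~\cite[\S 10.3]{J}, and Lemmas~\ref{torsionlemma} and~\ref{quadlemma} are a variant of it. Platt~\cite{P} used weighted H\"older estimates in place of Joyce's existence theorem for the generalized Kummer construction. Treating the neck conformally as a cylinder is standard, as in Donaldson~\cite{D}. Deriving energy decay from a competitor and a differential inequality is Morrey's method~\cite{Mo}, and Lemma~\ref{competitorlemma} is a simple linear relative of Reifenberg's epiperimetric inequality~\cite{R}. Our contribution is the choice of $P$ and its estimate, Theorem~\ref{projthm}, which make the correction terms of~\cite{K} unnecessary.

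The paper is organized as follows. Section~\ref{reviewsec} reformulates the torsion-free condition. Section~\ref{conessec} contains the definitions and two lemmas on exact forms. Section~\ref{desingsec} carries out the desingularization in three steps, assuming the estimate for $P$, and Section~\ref{analsec} proves that estimate.

{\bf Conventions.} Our signs are those of Bryant~\cite{Br}. The opposite convention, used in~\cite{K}, changes only a sign in the proof of Lemma~\ref{torsionlemma}. The letter $K$ denotes a positive constant, independent of $s$, that may change from line to line. The symbol $O$ always includes derivatives: on a cone, $T = O(s^m r^{\lambda})$ means that $|\nabla^j T| \leq K_j s^m r^{\lambda - j}$ for all $j \geq 0$, in the cone metric.

\subsection{The torsion-free condition} \label{reviewsec}

A $\G$~structure on a $7$-manifold is a positive $3$-form $\ph$. It determines a metric, a Hodge star $*$, and a $4$-form $\Theta(\ph) = *\ph$. A $\G$~manifold is a connected manifold with a torsion-free $\G$~structure. We use the following facts, for which see~\cite{Br} and~\cite[Chapter 10]{J}.
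\begin{enumerate}
\item[(a)] The structure $\ph$ is torsion-free if and only if $d\ph = 0$ and $d\Theta(\ph) = 0$. Its holonomy is then contained in $\G$.
\item[(b)] If $d\ph = 0$, then $d\Theta(\ph) = \tau \wedge \ph = -{*\tau}$ for a $2$-form $\tau$ with $\tau \wedge \Theta(\ph) = 0$ \cite[Proposition 1]{Br}.
\item[(c)] The derivative of $\Theta$ at $\ph$ is $D\Theta(A) = *(\frac43 \pi_1 A + \pi_7 A - \pi_{27} A)$ \cite[Proposition 10.3.5]{J}. Here $\pi_l$ is the projection onto $\Lambda^3_l$, and $*(\Lambda^3_1 \oplus \Lambda^3_7) = \R\, \Theta(\ph) \oplus (\Lambda^1 \wedge \ph)$.
\item[(d)] The restricted holonomy group of a torsion-free $\G$~structure is $\{1\}$, $\mathrm{SU}(2)$, $\mathrm{SU}(3)$ or $\G$, and the first three fix a non-zero vector \cite[Theorem 10.2.1]{J}.
\end{enumerate}

\begin{lemma} \label{torsionlemma}
Let $\ph$ be a closed $\G$~structure on a compact manifold. If $w\, \Theta(\ph) + \alpha \wedge \ph$ is closed for some positive function $w$ and some $1$-form $\alpha$, then $\ph$ is torsion-free.
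\end{lemma}
\begin{proof}
We have $dw \wedge \Theta(\ph) + w\, d\Theta(\ph) + d\alpha \wedge \ph = 0$. Wedging with the form $\tau$ of (b) gives $w |\tau|^2 \vol = d\alpha \wedge d\Theta(\ph)$. The right side is exact, so $\tau = 0$ by Stokes' theorem.
\end{proof}

\begin{lemma} \label{quadlemma}
There is a universal $\e_0 > 0$ with the following property. Every $\G$~structure $\ph$ determines smooth pointwise functions $q(A) \in \Lambda^3$, $w(A) > 0$ and $\alpha(A) \in \Lambda^1$ of $A \in \Lambda^3$, defined for $|A| < \e_0$, such that $\ph + A$ is positive and
\begin{equation} \label{quadeq}
\Theta(\ph) + *(q(A) - A) = w(A)\, \Theta(\ph + A) + \alpha(A) \wedge (\ph + A).
\end{equation}
Moreover $q(0) = 0$, $Dq(0) = 0$, and $Dq$ has operator norm at most $\frac12$.
\end{lemma}
\begin{proof}
By (c), there are unique linear maps $\ell$ and $\alpha$ with
\[
D\Theta(A) + *A = -\ell(A)\, \Theta(\ph) - \alpha(A) \wedge \ph.
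\]
Put $w = 1 + \ell$. At $A = 0$ the right side of~\eqref{quadeq} has value $\Theta(\ph)$ and derivative $-*$. Define $q$ by~\eqref{quadeq} and take $\e_0$ small.
\end{proof}

The map $q = q_{\ph}$ is natural under linear isomorphisms of tangent spaces. In particular it depends smoothly on $\ph$, and
\begin{equation} \label{qscaleeq}
q_{c^3 \ph}(c^3 A) = c^3 q_{\ph}(A) \qquad \text{for every positive function } c.
\end{equation}

\begin{cor} \label{criterioncor}
On a compact manifold, let $\ph$ be a closed $\G$~structure and $\psi$ a closed $4$-form, and put $\chi = *(\Theta(\ph) - \psi)$. Suppose that $A$ is a closed $3$-form of class $\Ch$, that $|A| < \e_0$, and that $\chi + q(A) - A$ is coclosed. Then $\ph + A$ is smooth and torsion-free.
\end{cor}
\begin{proof}
Write $A = d\eta + h$ with $h$ harmonic, $\eta \in C^{2,1/2}$ and $d^* \eta = 0$. Then $\Delta \eta - d^* q(d\eta + h) = d^* \chi$. This quasilinear system is strongly elliptic because $|Dq| \leq \frac12$, so $\eta$ is smooth by Schauder theory. The left side of~\eqref{quadeq} equals $\psi + *(\chi + q(A) - A)$, which is closed. Now apply Lemma~\ref{torsionlemma} to $\ph + A$.
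\end{proof}

\section{Cones and manifolds with conical ends} \label{conessec}

\subsection{Definitions} \label{defsec}

A \emph{$\G$~cone} is a manifold $C = (0, \infty) \times \Sigma$, with compact connected link $\Sigma$, carrying a torsion-free $\G$~structure $\ph_C$ with metric $g_C = dr^2 + r^2 g_{\Sigma}$. We require $D_t^* \ph_C = t^3 \ph_C$, where $D_t(r, \sigma) = (tr, \sigma)$. As in~\cite{K}, we also require the holonomy to be exactly $\G$. For each torsion-free structure $\ph_X$ we write $\psi_X = \Theta(\ph_X)$.

\begin{defn}
A compact space $M$ is a \emph{$\G$~manifold with isolated conical singularities} $x_1, \ldots, x_n$, with $\G$~cones $C_i = (0, \infty) \times \Sigma_i$ and rates $\mu_i > 0$, if the following holds. The complement $M' = M \setminus \{x_1, \ldots, x_n\}$ is a $\G$~manifold with $3$-form $\ph_M$. Disjoint punctured neighbourhoods of the $x_i$ are identified with $(0, r_0) \times \Sigma_i$, with $r \to 0$ at $x_i$, in such a way that $\ph_M - \ph_{C_i} = O(r^{\mu_i})$.
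\end{defn}

\begin{defn}
A $\G$~manifold $N_i$ is \emph{asymptotically conical}, with cone $C_i$ and rate $\nu_i < 0$, if the complement of a compact set is identified with $(R, \infty) \times \Sigma_i$, with $r \to \infty$ at infinity, in such a way that $\ph_{N_i} - \ph_{C_i} = O(r^{\nu_i})$.
\end{defn}

Since $\Theta$ is smooth, the $4$-forms converge at the same rates. We write $N$, $C$ and $\Sigma$ for the disjoint unions of the $N_i$, $C_i$ and $\Sigma_i$, so that the index $i$ can be dropped. Restriction to the ends defines classes $\Phi(N) = [\ph_N|_{\Sigma}]$ and $\Psi(N) = [\psi_N|_{\Sigma}]$, and maps $\Upsilon^k : H^k(M', \R) \to H^k(\Sigma, \R)$. The topological conditions of~\cite{K} are
\begin{equation} \label{topeq}
\Phi(N) \in \operatorname{im} \Upsilon^3, \qquad \qquad \Psi(N) \in \operatorname{im} \Upsilon^4.
\end{equation}
(They are stated there in terms of harmonic representatives of these two classes.)

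\subsection{Exact forms on cones} \label{formssec}

Let $G$ be the Green operator of the Hodge Laplacian on $\Sigma$. Fix a smooth function $u : \R \to [0,1]$ with $u = 0$ on $(-\infty, \frac54]$ and $u = 1$ on $[\frac74, \infty)$.

\begin{lemma} \label{primitivelemma}
A smooth exact form $\omega$ on $Z = [1,2] \times \Sigma$ has a smooth primitive $\zeta$ with $\|\zeta\|_{C^j(Z)} \leq K_j \|\omega\|_{C^{j+1}(Z)}$ for all $j$.
\end{lemma}
\begin{proof}
Write $\omega = dr \wedge \omega_1(r) + \omega_2(r)$, where $\omega_1(r)$ and $\omega_2(r)$ are forms on $\Sigma$. Then $\partial_r \omega_2 = d_{\Sigma} \omega_1$, and $\omega_2(1)$ is exact. So we can take $\zeta = d_{\Sigma}^* G \omega_2(1) + \int_1^r \omega_1(t)\, dt$.
\end{proof}

Let $\gamma$ be a $3$-form on $\Sigma$. Its pullback to $(0, \rho] \times \Sigma$ has norm $r^{-3} |\gamma|_{g_{\Sigma}}$, and hence has energy $\rho \|\gamma\|^2_{L^2(\Sigma)}$. The next lemma says that an \emph{exact} $\gamma$ has a closed extension with definitely less energy. This gain is what takes us past the rate $-3$.

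\begin{lemma} \label{competitorlemma}
There are $\theta, t_0 \in (0,1)$, depending only on $\Sigma$, with the following property. Let $\rho > 0$, and let $\gamma$ be an exact $3$-form on $\Sigma$ of class $\Ch$. Then there is an exact $C^1$ form $A'$ on $(0, \rho] \times \Sigma$ that vanishes for $r \leq t_0 \rho$, pulls back to $\gamma$ on $\{\rho\} \times \Sigma$, and satisfies
\[
\int_{(0,\rho] \times \Sigma} |A'|^2_{g_C} \vol_C \leq \theta \rho\, \|\gamma\|^2_{L^2(\Sigma)}.
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be the least positive eigenvalue of the Laplacian on $3$-forms of $\Sigma$. Then $\beta = d_{\Sigma}^* G \gamma$ satisfies $d\beta = \gamma$ and $\|\beta\|^2_{L^2} \leq \lambda^{-1} \|\gamma\|^2_{L^2}$. For a function $v$ with $v(1) = 1$, put $A' = d(v(r/\rho) \beta)$. Since $\vol_C = r^6 dr \wedge \vol_{\Sigma}$, the energy of $A'$ is
\[
\rho \int_0^1 \left( v^2 \|\gamma\|^2_{L^2} + t^2 (v')^2 \|\beta\|^2_{L^2} \right) dt \;\leq\; \rho\, \|\gamma\|^2_{L^2} \int_0^1 \left( v^2 + \lambda^{-1} t^2 (v')^2 \right) dt.
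\]
For $v = t^{\lambda}$ the last integral equals $\frac{\lambda + 1}{2\lambda + 1} < 1$. Replacing $v$ by $u(t/t_0)\, t^{\lambda}$ changes it by at most $K t_0^{2\lambda + 1}$. Choose $t_0 < \frac12$ so small that the integral is still less than $1$, and call its value $\theta$.
\end{proof}

\section{The desingularization} \label{desingsec}

From now on $M$ and $N$ satisfy the hypotheses of the Main Theorem. Put $\mu = \min(1, \mu_1, \ldots, \mu_n)$. With $\theta$ as in Lemma~\ref{competitorlemma}, fix $\e > 0$ and then $\delta$ so that
\begin{equation} \label{constantseq}
p := \frac{1}{(1 + \e)^3 \theta} > 1, \qquad \qquad 0 < \delta \leq \mu, \qquad \qquad 1 + 2\delta < p.
\end{equation}
Fix $\e' > 0$ so small that every $3$-form within $2\e'$ of $\ph_C$ is positive, with a metric $g$ satisfying
\begin{equation} \label{compareeq}
(1 + \e)^{-1} |B|^2_{g_C} \vol_C \leq |B|^2_g \vol_g \leq (1 + \e) |B|^2_{g_C} \vol_C \qquad \text{for all } B \in \Lambda^3.
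\end{equation}

Scale $M$ up and $N$ down by a large constant $c$, and dilate the coordinate $r$ on each to match. We may then assume that the end of $M'$ is $(0,3) \times \Sigma$, that the end of $N$ is $(\frac12, \infty) \times \Sigma$, and that on these ends
\begin{equation} \label{normeq}
|\ph_M - \ph_C| \leq \e', \qquad \qquad |\ph_N - \ph_C| \leq \e'.
\end{equation}
This scaling preserves~\eqref{topeq}. Undoing it at the end only replaces the parameter $s$ by $s/c^2$. Throughout, $s > 0$ is sufficiently small.

\subsection{The compact manifolds $\tilde M_s$} \label{manifoldsec}

Remove $\{r \leq s/2\}$ from $M'$ and $\{r \geq 3/s\}$ from $N$. Identify $(r, \sigma) \in M'$ with $(r/s, \sigma) \in N$ for $s/2 < r < 3$. The result is a smooth compact connected manifold $\tilde M_s$. It is the union of the \emph{neck} $[s, 2] \times \Sigma$, on which we use the coordinate $r$ of $M'$, and two compact pieces that do not depend on $s$:
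\[
\text{the \emph{cap} } N \setminus \big( (1, \infty) \times \Sigma \big), \qquad \text{the \emph{body} } M' \setminus \big( (0,2) \times \Sigma \big).
\]
Extend $r$ to a smooth positive function on $\tilde M_s$. On the interior of the cap it is $s$ times a fixed function less than $1$, and on the interior of the body it is a fixed function greater than $2$. Thus $K^{-1} s \leq r \leq K$. Put $U_{\rho} = \{r \leq \rho\}$. Then $U_s$ is the cap, and it is a deformation retract of $U_{\rho}$ for $s \leq \rho \leq 2$.

\subsection{The closed forms $\ph_s$ and $\psi_s$} \label{gluesec}

We treat both forms at once. Let $\omega$ stand for $\ph$ or $\psi$, and let $k \in \{3, 4\}$ be its degree. On the neck, define closed forms $a$ and $b$ by
\[
\omega_M = \omega_C + a, \qquad \qquad s^k \omega_N = \omega_C + b.
\]
Then $a = O(r^{\mu})$. Since $\omega_C = s^k D_{1/s}^* \omega_C$ and $\nu_i \leq -3$, we also have $b = O(s^3 r^{-3})$. We will add both $a$ and $b$ to $\omega_C$, and modify each only at the end of the neck where it is small.

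The periods of $a$ on $\{r\} \times \Sigma$ do not depend on $r$ and tend to zero as $r \to 0$, so $a$ is exact. Lemma~\ref{primitivelemma}, applied to $D_s^* a$, gives $a = d\zeta_a$ on $[s, 2s] \times \Sigma$ with $\zeta_a = O(r^{\mu + 1})$.

By~\eqref{topeq}, we can fix a closed $k$-form $\xi$ on $M'$ with $[\xi|_{\Sigma}] = [\omega_N|_{\Sigma}]$. The form $\omega_C$ is exact, by homogeneity and Cartan's formula, so $b - s^k \xi$ is exact on $[1,2] \times \Sigma$. Lemma~\ref{primitivelemma} gives $b - s^k \xi = d\zeta_b$ there, with $\zeta_b = O(s^3)$. This is our only use of~\eqref{topeq}.

On the neck, put
\[
\hat a = \begin{cases} d(u(r/s) \zeta_a) & s \leq r \leq 2s, \\ a & 2s \leq r \leq 2, \end{cases}
\qquad \qquad
\hat b = \begin{cases} b & s \leq r \leq 1, \\ b - d(u(r) \zeta_b) & 1 \leq r \leq 2. \end{cases}
\]
These forms are smooth and closed, with $\hat a = O(r^{\mu})$ and $\hat b = O(s^3 r^{-3})$. Moreover $\hat a = 0$ near $r = s$, and $\hat b = s^k \xi$ near $r = 2$. Hence
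\begin{equation} \label{glueeq}
\omega_s = \begin{cases} s^k \omega_N & \text{on the cap}, \\ \omega_C + \hat a + \hat b & \text{on the neck}, \\ \omega_M + s^k \xi & \text{on the body} \end{cases}
\end{equation}
defines smooth closed forms $\ph_s$ and $\psi_s$ on $\tilde M_s$. For $k = 3$, the bounds~\eqref{normeq} give $|\hat a|, |\hat b| \leq \e'$ on the whole neck, because on the modified regions these forms are $O(s^{\mu})$ and $O(s^3)$ respectively. So $\ph_s$ is a $\G$~structure, and its metric $g_s$ satisfies~\eqref{compareeq} on the neck.

We measure forms using the $\G$~structure $\hat \ph_s = r^{-3} \ph_s$, whose metric is $\hat g_s = r^{-2} g_s$. On the cap, $\hat \ph_s$ is independent of $s$. On the body, it converges smoothly as $s \to 0$. On the neck, it is $2\e'$-close to $r^{-3} \ph_C$ and has uniformly bounded derivatives with respect to the cylindrical metric $r^{-2} g_C = (d \log r)^2 + g_{\Sigma}$. Therefore $\tilde M_s$ is covered by coordinate balls of a uniform size in which $\hat \ph_s$, $\hat g_s$, $\hat g_s^{-1}$ and $d \log r$ are bounded with all their derivatives, uniformly in $s$. We choose the balls so that the concentric balls of half the radius still cover, and define H\"older norms by taking the supremum over these charts.

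\begin{defn}
For a $3$-form $A$ on $\tilde M_s$, put $\|A\| = \|r^{-\delta} A\|_{\Ch(\hat g_s)}$.
\end{defn}

Since $|A|_{g_s} = r^{-3} |A|_{\hat g_s}$, we have
\begin{equation} \label{pointwiseeq}
|A|_{g_s} + r |\nabla A|_{g_s} \leq K r^{\delta - 3} \|A\|.
\end{equation}

\begin{prop} \label{errorprop}
The $3$-form $\chi_s = *_{g_s} (\Theta(\ph_s) - \psi_s)$ satisfies $\|\chi_s\| \leq K s^3$.
\end{prop}
\begin{proof}
Since $\delta \leq \mu$ and $r \leq K$, it suffices to show that $\Theta(\ph_s) - \psi_s = O(s^3 r^{\mu - 3})$. On the cap this form vanishes. For $s \leq r \leq 2s$, the pair $(\ph_s, \psi_s)$ differs from $(s^3 \ph_N, \Theta(s^3 \ph_N))$ by $O(r^{\mu})$, and $r^{\mu} \leq 8 s^3 r^{\mu - 3}$. For $r \geq 1$, it differs from $(\ph_M, \Theta(\ph_M))$ by $O(s^3)$. For $2s \leq r \leq 1$ we have $\psi_s = \psi_M + s^4 \psi_N - \psi_C$. So, with $a$ and $b$ the forms of degree $3$,
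\begin{align*}
\Theta(\ph_s) - \psi_s &= \Theta(\ph_C + a + b) - \Theta(\ph_C + a) - \Theta(\ph_C + b) + \Theta(\ph_C) \\
&= \int_0^1 \!\! \int_0^1 D^2 \Theta_{\ph_C + ta + t'b}(a, b)\, dt\, dt' = O(r^{\mu} \cdot s^3 r^{-3}). \qedhere
\end{align*}
\end{proof}

\subsection{The torsion-free $\G$~structure $\tilde \ph_s$} \label{solvesec}

\begin{defn} \label{projdefn}
Let $V_s$ be the space of weakly closed $L^2$ $3$-forms on $\tilde M_s$ whose cohomology class restricts to zero on the cap. Let $P_s$ be the orthogonal projection onto $V_s$ in $L^2(g_s)$.
\end{defn}

By the Hodge decomposition, $V_s$ is the sum of the space of exact $L^2$ forms and a subspace of the harmonic forms. So $V_s$ is closed, and $P_s$ preserves $\Ch$. For every $F$, the form $P_s F$ is closed and $F - P_s F$ is coclosed. The following estimate is proved in Section~\ref{analsec}.

\begin{thm} \label{projthm}
We have $\|P_s F\| \leq K \|F\|$ for all $3$-forms $F$ of class $\Ch$, with $K$ independent of $s$.
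\end{thm}

\begin{prop} \label{solveprop}
For small $s$ there is $A_s \in V_s$, with $\|A_s\| \leq K s^3$, such that $\tilde \ph_s = \ph_s + A_s$ is a smooth torsion-free $\G$~structure.
\end{prop}
\begin{proof}
Put $T(A) = P_s(\chi_s + q_{\ph_s}(A))$. By Proposition~\ref{errorprop} and Theorem~\ref{projthm}, $\|T(0)\| \leq K_1 s^3$ for some $K_1$. Let $\mathcal B$ be the ball $\{\|A\| \leq 2 K_1 s^3\}$ in $\Ch$. For $A \in \mathcal B$, the form $\hat A = r^{-3} A$ satisfies
\[
\|\hat A\|_{\Ch(\hat g_s)} \leq K s^{\delta - 3} \|A\| \leq K s^{\delta}.
\]
In particular $|A|_{g_s} < \e_0$ for small $s$, so $T$ is defined on $\mathcal B$. For $A_1, A_2 \in \mathcal B$, equation~\eqref{qscaleeq} gives
\[
q_{\ph_s}(A_1) - q_{\ph_s}(A_2) = L(A_1 - A_2), \qquad L = \int_0^1 Dq_{\hat \ph_s} \big( t \hat A_1 + (1 - t) \hat A_2 \big)\, dt.
\]
Since $Dq(0) = 0$, the endomorphism $L$ has $\Ch(\hat g_s)$ norm at most $K s^{\delta}$. By Theorem~\ref{projthm},
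\[
\|T(A_1) - T(A_2)\| \leq K s^{\delta} \|A_1 - A_2\|.
\]
Once $K s^{\delta} \leq \frac12$, the map $T$ is a contraction of $\mathcal B$ into itself. Its fixed point $A_s$ lies in $V_s$, and $\chi_s + q_{\ph_s}(A_s) - A_s$ is coclosed. Corollary~\ref{criterioncor} completes the proof.
\end{proof}

\begin{thm} \label{mainthm}
Let $M$ be a compact $\G$~manifold with isolated conical singularities, with cones $C_1, \ldots, C_n$ and rates $\mu_i > 0$. Let $N_1, \ldots, N_n$ be asymptotically conical $\G$~manifolds with these cones and with rates $\nu_i \leq -3$, and assume~\eqref{topeq}. Then there is $\kappa > 0$ such that, for $0 < s < \kappa$, the smooth compact manifold $\tilde M_s$ has a torsion-free $\G$~structure $\tilde \ph_s$ with holonomy exactly $\G$. These desingularize $M$: as $s \to 0$, we have $\tilde \ph_s \to \ph_M$ in $C^1$ on compact subsets of $M'$, and $s^{-3} \tilde \ph_s \to \ph_{N_i}$ in $C^1$ on compact subsets of $N_i$.
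\end{thm}
\begin{proof}
Take $\tilde \ph_s$ from Proposition~\ref{solveprop}. By~\eqref{glueeq} and~\eqref{pointwiseeq}, the $C^1$ norm of $\tilde \ph_s - \ph_M$ on a fixed compact subset of $M'$ is at most $K s^3$. Likewise the $C^1$ norm of $s^{-3} \tilde \ph_s - \ph_N$ on a fixed compact subset of $N$ is at most $K s^{\delta}$.

It remains to find the holonomy. Where $r$ is comparable to $\sqrt s$, the difference $\tilde \ph_s - \ph_C = a + b + A_s$ and $r$ times its covariant derivative are bounded by $K(s^{\mu/2} + s^{3/2})$. Hence
\begin{equation} \label{conelimiteq}
s^{-3/2} D_{\sqrt s}^*\, \tilde \ph_s \to \ph_C \qquad \text{in $C^1$ on compact subsets of $C$}.
\end{equation}
The holonomy group $\G$ of the cone $C_1$ is connected, so it equals the restricted holonomy group. It fixes no non-zero vector. We can therefore choose finitely many contractible loops in $C_1$, with a common base point, whose parallel transports have no common non-zero fixed vector. This property is open under $C^1$ perturbations of the metric. For small $s$, the images under $D_{\sqrt s}$ of the loops and of their contractions lie in the neck. By~\eqref{conelimiteq}, the restricted holonomy group of $\tilde \ph_s$ then fixes no non-zero vector. By (d) it is $\G$, and by (a) so is the full holonomy group.
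\end{proof}

\section{The uniform estimate for the projection} \label{analsec}

We now prove Theorem~\ref{projthm}. Let $\|F\| \leq 1$ and $A = P_s F$, and put
\[
E(\rho) = \int_{U_{\rho}} |A|^2_{g_s} \vol_{g_s}.
\]
All $L^2$ norms on subsets of $\tilde M_s$ are taken with respect to $g_s$ unless stated otherwise.

\subsection{Decay of the energy along the neck}

\begin{prop} \label{decayprop}
We have $E(\rho) \leq K \rho^{1 + 2\delta}$ for all $\rho > 0$.
\end{prop}
\begin{proof}
By~\eqref{pointwiseeq}, $|F| \leq K r^{\delta - 3}$. The cap has volume $K s^7$, so
\begin{equation} \label{Feq}
\|F\|^2_{L^2(U_{\rho})} \leq K s^{1 + 2\delta} + K \int_s^{\rho} r^{2\delta}\, dr \leq K \rho^{1 + 2\delta} \qquad \text{for } s \leq \rho \leq 2.
\end{equation}
Adding the contribution of the body, we get $\|A\|_{L^2(\tilde M_s)} \leq \|F\|_{L^2(\tilde M_s)} \leq K$. This proves the claim for $\rho \geq 1$.

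Now let $s/t_0 \leq \rho \leq 1$. Since $A \in V_s$, the form $A$ is exact on $U_{\rho}$. So its pullback $\gamma$ to $\partial U_{\rho} = \{\rho\} \times \Sigma$ is exact. Let $A'$ be the form of Lemma~\ref{competitorlemma}. It and its primitive vanish for $r \leq s$, so it extends by zero to an exact form on $U_{\rho}$.

Let $W$ equal $A - A'$ on $U_{\rho}$ and zero elsewhere. The pullback of $A - A'$ to $\partial U_{\rho}$ vanishes, so $W$ is weakly closed by Stokes' theorem. It is also exact on the interior of $U_{\rho}$, which contains the cap. Hence $W \in V_s$, and $A - F$ is orthogonal to $W$. This says that
\[
\|A - F\|^2_{L^2(U_{\rho})} = \langle A - F, A' - F \rangle_{L^2(U_{\rho})}.
\]
By the Cauchy--Schwarz and triangle inequalities,
\[
\|A\|_{L^2(U_{\rho})} \leq \|A'\|_{L^2(U_{\rho})} + 2 \|F\|_{L^2(U_{\rho})}.
\]
We square this, using $(x + y)^2 \leq (1 + \e) x^2 + (1 + \e^{-1}) y^2$, and apply~\eqref{compareeq}, Lemma~\ref{competitorlemma} and~\eqref{Feq}. The result is
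\[
E(\rho) \leq (1 + \e)^2 \theta \rho\, \|\gamma\|^2_{L^2(\Sigma)} + K \rho^{1 + 2\delta}.
\]
On the other hand, $|A|_{g_C} \geq \rho^{-3} |\gamma|_{g_{\Sigma}}$ along $\{\rho\} \times \Sigma$, so~\eqref{compareeq} gives
\[
E'(\rho) \geq (1 + \e)^{-1} \int_{\Sigma} |A|^2_{g_C}\, \rho^6 \vol_{\Sigma} \geq (1 + \e)^{-1} \|\gamma\|^2_{L^2(\Sigma)}.
\]
With $p$ as in~\eqref{constantseq}, these two inequalities give $p E \leq \rho E' + K \rho^{1 + 2\delta}$, that is,
\[
(\rho^{-p} E)' \geq -K \rho^{2\delta - p}.
\]
Integrating from $\rho$ to $1$ and using $p > 1 + 2\delta$, we obtain
\[
E(\rho) \leq \rho^p E(1) + K \rho^{1 + 2\delta} \leq K \rho^{1 + 2\delta}.
\]

Finally let $\rho < s/t_0$. Either $U_{\rho}$ is empty, or $\rho \geq K^{-1} s$. In the second case $E(\rho) \leq E(s/t_0) \leq K s^{1 + 2\delta} \leq K \rho^{1 + 2\delta}$.
\end{proof}

\subsection{The H\"older estimate}

\begin{proof}[Proof of Theorem~\ref{projthm}]
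Let $B$ be one of the coordinate balls of Section~\ref{gluesec}, let $B'$ be the concentric ball of half the radius, and let $\rho$ be the value of $r$ at the centre. On $B$, the ratio $r/\rho$ and its inverse are uniformly bounded with all their derivatives. The same is therefore true of the metric $\rho^{-2} g_s$. The equations $dA = 0$ and $d^* A = d^* F$ hold for this metric, since it is a constant multiple of $g_s$. The interior Schauder estimate for the elliptic operator $d + d^*$ gives
\[
\|A\|_{\Ch(B', \hat g_s)} \leq K \left( \|F\|_{\Ch(B, \hat g_s)} + \|A\|_{L^2(B, \hat g_s)} \right).
\]
The first norm on the right is at most $K \rho^{\delta}$, because $\|F\| \leq 1$. For the second, note that $|A|^2_{\hat g_s} \vol_{\hat g_s} = r^{-1} |A|^2_{g_s} \vol_{g_s}$. By Proposition~\ref{decayprop},
\[
\|A\|^2_{L^2(B, \hat g_s)} \leq K \rho^{-1} E(K\rho) \leq K \rho^{2\delta}.
\]
Thus $r^{-\delta} A$ is uniformly bounded in $\Ch$ on every $B'$, and so $\|A\| \leq K$.
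\end{proof}

This completes the proof of the Main Theorem.

\begin{rmk}
The argument depends on projecting onto $V_s$ rather than onto the exact forms. If $H^2(\Sigma, \R) \neq 0$, the test form $W$ in Proposition~\ref{decayprop} need not be exact on $\tilde M_s$. Accordingly we let the class $[\tilde \ph_s]$ differ from $[\ph_s]$, and fix only its restriction to each $N_i$, which is $s^3 [\ph_{N_i}]$.
\end{rmk}

\end{document}
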